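\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hor}{\mathcal{H}}

\title{Sharp Limits On The Contribution Of Black Hole Entropy To The Expansion Of The Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an earlier model Rashid and Choudhury argued that a pressure derived from black hole entropy helps the universe to pass through alternating phases of acceleration and deceleration. In this work we treat the question in full general relativity. We assume the strong energy condition outside the horizons, but no symmetry, and no energy condition inside them. For zero cosmological constant we show that the Hubble parameter of the exterior obeys $H\le 1/t-4s/3$, where $t$ is the age and $s$ the black hole entropy density. The entropy therefore brakes the expansion on average. We also find a lower limit on $H$, and with it a proof of the Hubble entropy bound for black holes. The constants are optimal. Finally we construct exact dust universes in which the entropy history makes the deceleration parameter change sign as often as we wish.
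\end{abstract}

\section{Introduction}

In 2008 Rashid and Choudhury [1] proposed that a black hole acts on the surrounding universe through the pressure $P_e=T\,dS/dV$. They added it to the adiabatic pressure of collapsing matter and concluded that the Hubble parameter $H$ is positive while the deceleration parameter $q$ fluctuates. The size of the hole was prescribed by hand, and $q$ turns negative only when the adiabatic pressure does. Garc\'ia-Bellido and Espinosa-Portal\'es [2] later introduced an entropic pressure of the opposite sign, which has been applied to growing supermassive black holes [3]. In these works the universe is homogeneous and the holes appear only as a source term.

In this paper we keep the holes as part of the geometry. We put $G=c=\hbar=k_B=1$. Let $V(t)$ be the volume outside the event horizons at proper time $t$, and $S(t)$ one quarter of their total area. Following Buchert [4] we define
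\begin{equation}
a=V^{1/3},\qquad H=\frac{\dot a}{a},\qquad q=-\frac{a\ddot a}{\dot a^2},\qquad s=\frac SV .
\end{equation}
We allow any cosmological constant $\Lambda\ge0$, but quote the results here for $\Lambda=0$.

R\"as\"anen [5] showed that $H\le1/t$ in an irrotational dust universe of age $t$. Related volume comparisons for general spacetimes are due to Treude and Grant [6], Graf and Sormani [7], and Cavalletti and Mondino [8]. These inequalities have no horizon term. We supply the sharp one:
\begin{equation}\label{A}
H\le\frac1t-\frac43\,s,\qquad \bar q\ge\frac{4s}{3H}.
\end{equation}
Here $\bar q$ is the time average of $q$ since the big bang, and the second inequality is for $H>0$.

Veneziano [9], and in related forms Easther and Lowe and Kaloper and Linde [10], argued that the entropy density of an expanding universe is at most of order $H$. This Hubble entropy bound rests on the heuristic picture of one black hole per Hubble volume. We prove it for black hole entropy, without homogeneity, in two forms. If no direction is contracting, then
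\begin{equation}\label{B}
H\ge0,\qquad s\le\tfrac34\langle H_{\rm loc}\rangle ,
\end{equation}
where $\langle H_{\rm loc}\rangle$ is the volume average of the local expansion rate. If instead $H_{\rm loc}\le H_0$ on one slice and the entropy never decreases, then on that slice
\begin{equation}\label{C}
s\le\tfrac12H_0 .
\end{equation}
Neither constant can be lowered. Equality in Eq.~(\ref{C}) forces $a\propto t^{1/3}$, the expansion law which Banks and Fischler [11] proposed for a dense black hole fluid.

Kai et al.\ [12] found periods of accelerated volume expansion in exact dust universes. They counted the volume inside the horizons and needed collapsing regions of Hubble size. We give exact solutions in which arbitrarily small holes produce any number of accelerating phases of the exterior, with $q$ an explicit functional of the entropy. Thus the fluctuation suggested in [1] does occur, and Eq.~(\ref{A}) limits its average.

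In section 2 we relate the entropy to the volume which the horizons sweep up. In section 3 we derive the bounds. In section 4 we give the exact solutions, and in section 5 we discuss the scope of the results.

\section{Volume Lost To Horizons And Entropy}

We take a smooth, globally hyperbolic, four-dimensional spacetime with a smooth spacelike Cauchy surface $\Sigma$. The greatest proper time from $x$ to $z$ is written $\ell(x,z)$. We call a timelike curve an \emph{eternal observer} if its future length is infinite.

We fix a nonempty family of eternal observers. The \emph{exterior} $\E$ is the union of their chronological pasts, and the \emph{event horizon} is $\Hor=\partial\E$. If the family contains all eternal observers, $\Hor$ consists of the black hole horizons. A smaller family may add cosmological horizons. The holes may form, rotate and merge.

We make two standing assumptions. The set $\Omega=\Sigma\cap\E$ has finite volume, and
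\begin{equation}\label{SEC}
{\rm Ric}(u,u)\ge-\Lambda\quad\mbox{for all unit timelike $u$ at points of }\E .
\end{equation}
This is the strong energy condition for the matter outside the horizons. It holds for a fluid with nonnegative density and pressure, so it allows the positive pressure $P_e$ of [1]. We write $\kappa=\sqrt{\Lambda/3}$.

The set $\Hor$ is an achronal Lipschitz hypersurface [13, Prop.~6.3.1]. From each $x\in\Hor$ a null geodesic runs to the future within $\Hor$. Indeed, future-inextendible timelike curves in $\E$ which start ever closer to $x$ have a causal limit curve from $x$. This curve lies in $\overline\E$ and cannot enter $\E$, so it lies in $\Hor$. Hence the tangent plane of $\Hor$ is null wherever it exists.

To the future of $\Sigma$ let $t(x)=\sup_{y\in\Sigma}\ell(y,x)$. The supremum is attained along a geodesic normal to $\Sigma$, and $t$ is locally Lipschitz where it is positive [14]. For $y\in\Omega$ let $E(t,y)$ be the unit normal geodesic from $y$, and $J(t,y)$ the factor by which the volume element has grown along it. Let $h(y)\in(0,\infty]$ be the time at which it meets $\Hor$. Let $c(y)>0$ be the supremum of the times up to which it exists and maximizes the distance from $\Sigma$. With $e=\min(h,c)$, and $dy$ the volume element of $\Sigma$, we set
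\begin{equation}
V(t)=\int_{\{e>t\}}J(t,y)\,dy .
\end{equation}
This is the exterior volume of the slice at time $t$, with any cut points left out. The horizon cuts $\Hor\cap\{t={\rm const}\}$ are rectifiable for almost every $t$, and their area is $4S(t)$.

We now compare $S$ with $J$. Let $Y$ be the set of $y\in\Omega$ with $h(y)<\infty$ whose geodesic is maximizing up to time $h(y)$. Put
\begin{equation}
\Psi(y)=E(h(y),y).
\end{equation}
Then $\Psi$ maps $Y$ onto the part of $\Hor$ with $t>0$. The reason is that a maximizing geodesic to $x\in\Hor$ lies, apart from its endpoint, in $I^-(x)\subset\E$.

The map $\Psi$ is locally Lipschitz on $\{h<\infty\}$. To see this, take normal coordinates at $\Psi(y)$ with time axis along the geodesic, and write $\Hor$ as a Lipschitz graph $x^0=f(x^i)$. The Lipschitz function $x^0-f(x^i)$ increases at a rate of at least $1/2$ along the neighbouring geodesics. The time $h$ at which it vanishes is therefore Lipschitz in $y$.

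At almost every $x\in\Hor$ with $t>0$, both the tangent plane and the differential of $t|_\Hor$ exist. Let $u$ be the final tangent of any maximizing geodesic to such a point, and $x'$ a slightly earlier point of that geodesic. The function $t(x')+\ell(x',\cdot)$ is smooth near $x$ and touches $t$ from below there. It follows that
\begin{equation}
dt=-g(u,\cdot)\quad\mbox{on }T_x\Hor .
\end{equation}
Choose an orthonormal frame $u,e_1,e_2,e_3$ such that $T_x\Hor$ is spanned by $k=u+e_1$, $e_2$ and $e_3$. Let $\alpha$ be the area two-form of the degenerate metric on $T_x\Hor$, so that $\alpha(k,\cdot)=0$ and $\alpha(e_2,e_3)=1$. Evaluating on $(k,e_2,e_3)$ we get
\begin{equation}\label{forms}
|dt\wedge\alpha|=|\iota_u{\rm vol}|\quad\mbox{on }T_x\Hor ,
\end{equation}
where ${\rm vol}$ is the spacetime volume form.

We have $d\Psi=d_yE+u\,dh$, and the second term drops out of $\iota_u{\rm vol}$. Thus $\Psi$ pulls the right side of Eq.~(\ref{forms}) back to $J(h(y),y)\,dy$. This holds at almost every point of $Y$ where $d\Psi$ has rank three, and the remaining points have an image of measure zero.

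Let $w(t)\ge0$ be a Borel function. By the coarea formula [15], the integral of $w(t)|dt\wedge\alpha|$ over $\Hor\cap\{t>0\}$ is $4\int wS\,dt$. By the area formula [15] and the surjectivity of $\Psi$, it is at most the integral of the pullback over $Y$. We have proved the following.

\begin{lemma}
For every Borel function $w\ge0$,
\begin{equation}\label{sweep}
4\int_0^\infty w(t)S(t)\,dt\le\int_Yw(h(y))\,J(h(y),y)\,dy .
\end{equation}
\end{lemma}

In words, the horizons remove a volume of at least $4S$ per unit time, even when they have creases and the slices have caustics.

\section{Bounds On Hubble And Deceleration Parameters}

Let $K$ be the extrinsic curvature of the slices and $\theta=3H_{\rm loc}$ its trace. Suppose first that $\theta\le3H_0$ on $\Omega$, with $H_0\ge0$. Define
\begin{equation}
b(t)=\cosh\kappa t+\frac{H_0}{\kappa}\sinh\kappa t ,
\end{equation}
which means $b=1+H_0t$ when $\Lambda=0$. For $t<e(y)$, Raychaudhuri's equation and Eq.~(\ref{SEC}) show that $j=J^{1/3}$ satisfies $\ddot j\le\kappa^2j$. So $\dot jb-j\dot b$ is nonincreasing, and initially it is $\theta/3-H_0\le0$. Therefore $J/b^3$ is nonincreasing along each geodesic.

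For $t_1<t_2$ the sets $\{e>t_2\}$ and $Y\cap\{t_1<h\le t_2\}$ are disjoint subsets of $\{e>t_1\}$. On the first, the value of $J/b^3$ at $t_2$ is at most its value at $t_1$. On the second, the same is true of its value at $h(y)$. We integrate over both sets and use Eq.~(\ref{sweep}), with $w=b^{-3}$ on $(t_1,t_2]$ and zero elsewhere. Since $V/b^3$ is then monotone, it is differentiable almost everywhere. This gives our first result.

\begin{theorem}
Under the standing assumptions, if $\theta\le3H_0$ on $\Omega$, then for $0\le t_1<t_2$
\begin{equation}\label{main}
\frac{V(t_2)}{b(t_2)^3}+4\int_{t_1}^{t_2}\frac{S(t)}{b(t)^3}\,dt\le\frac{V(t_1)}{b(t_1)^3}.
\end{equation}
In particular $H\le\dot b/b-4s/3$ for almost every $t$.
\end{theorem}

For $\Lambda=0$ and $H_0>0$ we can shift the time so that $\Sigma$ lies at $t=1/H_0$ and $b\propto t$. If the normal geodesics emerge without caustics from a simultaneous big bang, then $\theta\le3/{\rm age}$ on $\Sigma$ [5], and this $t$ can be taken to be the age. We obtain the first inequality of Eq.~(\ref{A}). Dividing it by $H>0$ gives
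\begin{equation}
\bar q\equiv\frac1{Ht}-1\ge\frac{4s}{3H}.
\end{equation}
Because $d(1/H)/dt=1+q$, the quantity $\bar q$ is the time average of $q$ whenever $H$ is smooth, positive, and divergent at the big bang.

The same inequality limits how fast the entropy can grow. For a fixed number of holes of equal mass $m$, a pressure $-T\,dS/dV$ at the Hawking temperature gives $\rho+3P=\rho\,(1-d\ln m/d\ln a)$. This is negative only if $S$ grows faster than $a^2$. Suppose that $S\ge\nu a^2$ between the ages $t_1$ and $t_2$, with a constant $\nu>0$. By Eq.~(\ref{main}), $a/t$ is nonincreasing and $d(a/t)/dt\le-4\nu/(3t)$ almost everywhere. Hence
\begin{equation}
\ln\frac{t_2}{t_1}\le\frac{3\,a(t_1)}{4\nu\,t_1}.
\end{equation}
Such growth cannot last forever if the exterior obeys Eq.~(\ref{SEC}) with $\Lambda=0$.

We turn to the lower limit on $H$, with $t=0$ on $\Sigma$ again. We assume now that $t$ is smooth and $K$ is bounded on $\E\cap\{0\le t<t_*\}$. If $\Sigma$ is compact, this is automatic for some $t_*>0$. Let $\lambda\ge0$ be the largest rate of contraction at a point, that is, the least nonnegative number with $K\ge-\lambda g$ on the slice. We work at $t=0$. The argument is the same on any later slice.

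Take $0<\epsilon<t_*$. Since $\dot J=\theta J$ with $\theta$ bounded, and since $e>0$, Eq.~(\ref{sweep}) gives
\begin{align}
V(\epsilon)+4\int_0^\epsilon S\,dt&\le\int_{\{e>\epsilon\}}J(\epsilon,y)\,dy+(1+O(\epsilon))\int_{\{e\le\epsilon\}}dy\nonumber\\
&=V(0)+\epsilon\int_\Omega\theta\,dy+o(\epsilon).\label{upper}
\end{align}

To bound $V(\epsilon)$ from below we use geodesics aimed at the distant future. This idea comes from the theory of Lorentzian Busemann functions [16], which Minguzzi [17] has recently used to obtain volume and area theorems for cosmological spacetimes.

Take a compact set $C\subset\Omega$ and a number $D>\epsilon$. Every point of $C$ lies in the past of one of our eternal observers. By compactness and the continuity of $\ell$, there are finitely many points $z_i\in\E$ such that
\begin{equation}
f(y)=\max_i\ell(y,z_i)>D\quad\mbox{on }C .
\end{equation}
Let $C_i$ be the set of $y\in C$ for which $i$ is the least index attaining the maximum. Let $P_i$ be the set of past unit directions $\omega$ at $z_i$ whose geodesic reaches $C_i$ and is maximizing up to that point. Every point of $C_i$ is reached in this way. These geodesics lie in $\E$. Each of them crosses the slice $t=\epsilon$ once, at a proper time of at most $\epsilon$ from $\Sigma$.

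Their crossing points are all distinct. Suppose that the geodesics from $y$ to $z_i$ and from $y'$ to $z_j$ cross the slice at the same point $p$, with $\ell(p,z_i)\le\ell(p,z_j)$. If their tangents at $p$ differ, the path from $y$ through $p$ to $z_j$ has a corner and has length at least $f(y)$. Rounding the corner gives $\ell(y,z_j)>f(y)$, which is impossible. If the tangents agree, then $y=y'$, so $i=j$ and the two geodesics are the same.

In geodesic polar coordinates about $z_i$ the spacetime volume element is $\mathcal J(l,\omega)\,dl\,d\omega$. The volume element on a slice is therefore $\mathcal J\,d\omega/\gamma$, where $\gamma$ is the Lorentz factor of the geodesic relative to the slice normal. We mark the values on the two slices by the subscripts $0$ and $\epsilon$. The area formula gives
\begin{equation}\label{two}
\int_Cdy\le\sum_i\int_{P_i}\frac{\mathcal J_0}{\gamma_0}\,d\omega,\qquad
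V(\epsilon)\ge\sum_i\int_{P_i}\frac{\mathcal J_\epsilon}{\gamma_\epsilon}\,d\omega .
\end{equation}

Let $\beta(l)=\kappa^{-1}\sinh\kappa l$, or $\beta=l$ if $\kappa=0$. By Raychaudhuri's equation as before, $\mathcal J/\beta^3$ is nonincreasing in $l$ along a maximizing geodesic. The function $\beta'/\beta$ is decreasing and tends to $\kappa$. Thus
\begin{equation}
\frac{\mathcal J_\epsilon}{\mathcal J_0}\ge\exp\left(-3\epsilon\,\frac{\beta'(D-\epsilon)}{\beta(D-\epsilon)}\right).
\end{equation}
If $v$ is the velocity relative to the slice normal, the geodesic equation gives $d\ln\gamma/dt=-K(v,v)\le\lambda$. Hence
\begin{equation}
\frac{\gamma_0}{\gamma_\epsilon}\ge\exp(-\epsilon\lambda_\epsilon(y)),
\end{equation}
where $\lambda_\epsilon(y)$ is the supremum of $\lambda$ on $J^+(y)\cap\E\cap\{t\le\epsilon\}$.

We insert these two estimates in the second inequality of Eq.~(\ref{two}), and use the first with the weight $\exp(-\epsilon\lambda_\epsilon)$. Letting $D\to\infty$, and then letting $C$ exhaust $\Omega$, we find
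\begin{equation}
V(\epsilon)\ge\int_\Omega\exp\big(-\epsilon\,[\lambda_\epsilon(y)+3\kappa]\big)\,dy .
\end{equation}
As $\epsilon\to0$ the set $J^+(y)\cap\{t\le\epsilon\}$ shrinks to $y$, so $\lambda_\epsilon\to\lambda$. By dominated convergence,
\begin{equation}\label{lower}
V(\epsilon)\ge V(0)-\epsilon\int_\Omega(\lambda+3\kappa)\,dy+o(\epsilon).
\end{equation}

By Theorem 1, $V$ is differentiable almost everywhere and $S$ is locally integrable. We apply Eqs.~(\ref{upper}) and (\ref{lower}) at each time which is both a point of differentiability of $V$ and a Lebesgue point of $S$. Writing $\langle\cdot\rangle$ for the volume average over the exterior, we arrive at the second result.

\begin{theorem}
Under the standing assumptions, let $t$ be smooth and $K$ bounded on $\E\cap\{0\le t<t_*\}$. Then for almost every $t<t_*$
\begin{equation}
-\langle\lambda\rangle-3\kappa\le3H\le\langle\theta\rangle-4s ,
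\end{equation}
and consequently
\begin{equation}\label{HEB}
4s\le\langle\theta\rangle+\langle\lambda\rangle+\sqrt{3\Lambda}.
\end{equation}
For $\Lambda=0$ and $\lambda=0$ this gives Eq.~(\ref{B}).
\end{theorem}

Theorem 2 uses neither the area theorem nor completeness of the horizon generators. A second bound follows if we assume the second law in the form $S(t)\ge S_0$ for almost all $t>0$, where $S_0$ is the entropy on $\Sigma$. This is what the area theorem [13, 18] asserts for a horizon whose generators are complete and cross all later slices. We simply put $t_1=0$ and let $t_2\to\infty$ in Eq.~(\ref{main}).

To examine equality for $\Lambda=0$, we use the shifted time, with $\Sigma$ at $t_0=1/H_0$. Equality means $V(t_0)=2S_0t_0$. Applying Eq.~(\ref{main}) on $[t,\infty)$ and on $[t_0,t]$ then gives
\begin{equation}
\frac{2S_0}{t^2}\le\frac{V(t)}{t^3}\le\frac{2S_0}{t_0^2}-4\int_{t_0}^t\frac{S(t')}{t'^3}\,dt'\le\frac{2S_0}{t^2},
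\end{equation}
so every step is an equality. We have obtained the following.

\begin{theorem}
If the hypotheses of Theorem 1 hold and $S(t)\ge S_0$ for almost all $t>0$, then
\begin{equation}
4S_0\int_0^\infty b(t)^{-3}\,dt\le V(0).
\end{equation}
For $\Lambda=0$ this is $s\le H_0/2$ on $\Sigma$. If equality holds there with $H_0>0$, then $S=S_0$ almost everywhere and $V=2S_0t$ in the shifted time. Thus $a\propto t^{1/3}$ and $q=2$.
\end{theorem}

For $H_0=\kappa>0$ the bound reads $s\le3\kappa/4$. It is attained by the past of one comoving observer in flat de Sitter space, where $V=4\pi/(3\kappa^3)$ and $S=\pi/\kappa^2$.

\section{Exact Solutions With Extreme And Fluctuating Deceleration}

In this section $\Lambda=0$. We first show that the constants in Eqs.~(\ref{A})--(\ref{C}) are optimal. Consider the metric
\begin{equation}\label{ext}
ds^2=-dR\,dv+R^2d\Omega^2,\qquad R>0,\quad v>0,
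\end{equation}
where $d\Omega^2$ is the metric of the unit sphere. Its only nonzero Ricci components are the angular ones, equal to $d\Omega^2$. The source is a cloud of radial strings [19], with $\rho=-p_r=1/(8\pi R^2)$ and no transverse pressure. It obeys the strong and dominant energy conditions.

To put a black hole in the region $R>R_0$, we replace the radius of the spheres by $R\,[1-\chi(R)Rv]$. Here $\chi$ is smooth, nondecreasing, uniformly small, and zero exactly for $R\le R_0$. The spacetime now ends at a spacelike singularity on $Rv=1/\chi(R)$, and an observer who passes $R_0$ has a finite lifetime.

The curve $R=R_0-1/\xi$, $v=\xi^2$ has infinite length, and its past is the whole region $R<R_0$. So the exterior is $R<R_0$, where Eq.~(\ref{ext}) is unchanged. The horizon is a sphere of constant entropy $S=\pi R_0^2$.

A spherical slice with $dv/dR=-\psi(R)^{-2}$ has, in the exterior,
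\begin{equation}
dV=\frac{4\pi R^2}{\psi}\,dR,\qquad K={\rm diag}\left(\psi',\frac\psi R,\frac\psi R\right).
\end{equation}
The slices $Rv=t^2$ have $\psi=R/t$, and $t$ is the proper time from the big bang along their normals. For them
\begin{equation}
H_{\rm loc}=\frac1t,\qquad V=2St,\qquad H=\frac1{3t},\qquad s=\frac1{2t},\qquad \bar q=2 .
\end{equation}
Equality therefore holds in Eqs.~(\ref{A}), (\ref{C}) and (\ref{main}).

Next take $\psi$ smooth and concave, proportional to $R$ near $R=0$, and equal to $1$ on $[\delta,R_0]$. We continue this slice behind the horizon to a Cauchy surface, which is possible if $\chi$ is small enough. Its normal geodesics in the exterior are diverging straight lines of the $(R,v)$ plane, so $K$ stays nonnegative and bounded. Concavity gives $\psi'/\psi\le1/R$, and hence
\begin{equation}
\int\theta\,dV=4\pi R_0^2+4\pi\int_0^\delta R^2\frac{\psi'}{\psi}\,dR\le4S+2\pi\delta^2 .
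\end{equation}
All these quantities depend continuously on the time. As $\delta\to0$, both inequalities in Eq.~(\ref{B}) tend to equalities. We conclude:

\begin{theorem}
The coefficients $4/3$, $3/4$ and $1/2$ in Eqs.~(\ref{A})--(\ref{C}) cannot be improved, even for a spherical black hole whose exterior obeys the strong and dominant energy conditions.
\end{theorem}

We now construct universes in which $q$ fluctuates. We use the Lema\^itre--Tolman--Bondi dust solutions [20],
\begin{equation}
ds^2=-dt^2+\frac{R'^2}{W^2}\,dr^2+R^2d\Omega^2,\qquad \dot R^2=W^2-1+\frac{2M}{R},\qquad \rho=\frac{M'}{4\pi R^2R'} ,
\end{equation}
with $\ddot R=-M/R^2$. The functions $M$ and $W$ depend only on the shell label, and a prime is the derivative with respect to that label.

In the outer region we label the shells by $r=R(0,r)$ and prescribe $M(r)$ and $U(r)=\dot R(0,r)$. Fix a mass $m$ and an age $t_e\ge4m$, and put $r_e=(9mt_e^2)^{1/3}$.

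For $2m\le r\le5m$ take $M=m$. Take $U=-\sqrt{2m/r}$ up to $r=4m$, and let it pass smoothly to $+\sqrt{2m/r}$ before $r=5m$. Then $W^2=1+U^2-2m/r$ is positive. By continuity there is a time $0<\tau\le m$ such that $R>0$ and $R'>0$ on these shells for $0\le t\le\tau$.

For $r\ge5m$ take $U=\sqrt{2M/r}$, with $M$ smooth, nondecreasing, and equal to $2r^3/(9t_e^2)$ for $r\ge r_e$. Here
\begin{equation}
R^{3/2}=r^{3/2}+\tfrac32\sqrt{2M}\;t ,
\end{equation}
so these shells expand forever and never cross. For $r\ge r_e$ we have the Einstein--de Sitter universe of age $t_e+t$. We close it up in a periodic cube of initial side $L>2r_e$, and take its dust particles as the eternal observers.

The inner region is built from the desired entropy history $S(t)=\pi X(t)^2$. Let $X$ be any smooth function on $[0,\tau]$ with
\begin{equation}\label{X}
0\le\dot X\le\tfrac12,\qquad \ddot X\le0,\qquad X=2m\ \mbox{ near }t=\tau .
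\end{equation}
We label the inner shells by $\xi\in[0,\tau]$ and define
\begin{equation}
W=1,\qquad M=\tfrac12X(\xi)\,[1-\dot X(\xi)]^2,\qquad R^{3/2}=X(\xi)^{3/2}+\tfrac32\sqrt{2M}\,(\xi-t).
\end{equation}
This solves $\dot R=-\sqrt{2M/R}$. Differentiating with respect to $\xi$ we find
\begin{equation}
M'=\tfrac12\dot X(1-\dot X)^2-X(1-\dot X)\ddot X\ge0,\qquad
\sqrt R\,R'=\sqrt X+\big(\sqrt{2M}\big)'(\xi-t).
\end{equation}
So for $t\le\xi$ the density is nonnegative and the shells do not cross.

Near $\xi=\tau$ we have $M=m$, and the solution joins the outer region smoothly. It does so at the shell $r_1$ given by $r_1^{3/2}=(2m)^{3/2}+\frac32\sqrt{2m}\,\tau$. This shell lies in $(2m,4m)$ and does not depend on $X$. We use the outer data only for $r\ge r_1$. Inside the shell $\xi=0$ we continue the initial data smoothly to a regular centre, keeping $M$ nondecreasing.

On the surface $\xi=t$ we have $R=X(t)$ and $R'=1$, so this surface is outgoing and null. At $t=\tau$ it has become the surface $R=2m$ of a Schwarzschild region, into which no more dust falls. Outgoing light rays outside it reach the Einstein--de Sitter region. It is therefore the event horizon, with entropy $\pi X(t)^2$.

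Because $W=1$, the inner region has exterior volume $\frac{4\pi}3[R(t,r_1)^3-X^3]$. The whole exterior volume for $0\le t\le\tau$ is thus
\begin{equation}\label{VS}
V(t)=F(t)-\frac{4}{3\sqrt\pi}\,S(t)^{3/2},\qquad F(t)=L^3\left(1+\frac t{t_e}\right)^2+F_1(t),
\end{equation}
where $F_1$ is smooth and independent of $X$ and $L$. From $q=2-3V\ddot V/\dot V^2$ we get the exact relation
\begin{equation}\label{qS}
q=2-\frac{3V\ddot F}{\dot V^2}+\frac{4V}{\sqrt\pi\,\dot V^2}\,\frac{d^2}{dt^2}S^{3/2}.
\end{equation}

By Eq.~(\ref{X}) we have $m\le X\le2m$. For large $L$ it follows, uniformly in the choice of $X$, that $\dot V>0$ and
\begin{equation}
q=\frac12+O(L^{-3})+\frac{12\pi X^2V}{\dot V^2}\,\ddot X .
\end{equation}
We fix $L$ so large that $q>1/4$ wherever $\ddot X=0$. The coefficient of $\ddot X$ is then bounded below by a positive number independent of $X$.

Finally we let $\dot X$ descend from $1/2$ to $0$ in $N$ smooth steps, separated by intervals on which it is constant. By making the steps steep, we make $q$ as negative as we please somewhere within each of them. The ratio of $r_e$ to the Hubble radius $3t_e/2$ tends to zero with $m/t_e$. This proves the last result.

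\begin{theorem}
Every entropy history $S=\pi X^2$ obeying Eq.~(\ref{X}) is realized by an exact dust universe with $\Lambda=0$, in which Eqs.~(\ref{VS}) and (\ref{qS}) hold. For any $N$ and any $Q>0$ there is such a universe with $H>0$ on $[0,\tau]$, in which $N$ intervals with $q<-Q$ alternate with intervals with $q>1/4$. The black hole and the region it disturbs can be arbitrarily small compared with the Hubble radius.
\end{theorem}

\section{Concluding Remarks}

We have shown that black hole entropy enters the expansion of the universe without any added pressure. The horizons remove a volume of at least $4S$ per unit time, and this lowers the greatest possible Hubble parameter by $4s/3$. When the growth of the entropy slows abruptly, the exterior passes through a short accelerating phase. Theorem 5 shows that $q$ has no pointwise lower bound, while Theorem 1 gives the sharp lower bound on its average. The existence of eternal observers in turn limits the entropy density, and this is the content of the Hubble entropy bound.

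The results have restrictions. They concern the volume expansion in proper time, not the relation between distance and redshift. The energy condition (\ref{SEC}) is classical, so Hawking radiation is not covered. The Hubble entropy bound is proved for horizon entropy, not for the entropy of matter. The extremal exterior of section 4 has finite volume but is not spatially compact.

With the estimated entropy of supermassive black holes [21], the ratio $4s/(3H)$ is below $10^{-18}$ today. The bounds are close to saturation only when the entropy density is comparable to the expansion rate, as in models of a dense black hole phase. Small isolated holes should brake the expansion more strongly, through their masses. By Theorem 4, a stronger general inequality of that kind would need further hypotheses on the exterior.

\section{Reference}
\begin{enumerate}
\item A. M. Harunar Rashid and A. L. Choudhury: Contribution of blackhole entropy towards acceleration of the universe; arXiv:0805.3571 (2008).
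\item J. Garc\'ia-Bellido and L. Espinosa-Portal\'es: Cosmic acceleration from first principles; arXiv:2106.16014 (2021).
\item J. Garc\'ia-Bellido: Cosmic GREA from SMBH growth; arXiv:2306.10593 (2023).
\item T. Buchert, Gen. Rel. Grav. 32, 105 (2000).
\item S. R\"as\"anen: Constraints on backreaction in dust universes; arXiv:astro-ph/0504005 (2005).
\item J.-H. Treude and J. D. E. Grant: Volume comparison for hypersurfaces in Lorentzian manifolds and singularity theorems; arXiv:1201.4249 (2012).
\item M. Graf and C. Sormani: Lorentzian area and volume estimates for integral mean curvature bounds; arXiv:2106.02319 (2021).
\item F. Cavalletti and A. Mondino: A sharp isoperimetric-type inequality for Lorentzian spaces satisfying timelike Ricci lower bounds; arXiv:2401.03949 (2024).
\item G. Veneziano: Pre-bangian origin of our entropy and time arrow; arXiv:hep-th/9902126 (1999).
\item R. Easther and D. A. Lowe, arXiv:hep-th/9902088 (1999); N. Kaloper and A. Linde, arXiv:hep-th/9904120 (1999).
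\item T. Banks and W. Fischler: An holographic cosmology; arXiv:hep-th/0111142 (2001).
\item T. Kai, H. Kozaki, K. Nakao, Y. Nambu and C.-M. Yoo: Can inhomogeneities accelerate the cosmic volume expansion?; arXiv:gr-qc/0605120 (2006).
\item S. W. Hawking and G. F. R. Ellis: The Large Scale Structure of Space-Time; Cambridge University Press (1973).
\item L. Andersson, G. J. Galloway and R. Howard: The cosmological time function; Class. Quantum Grav. 15, 309 (1998).
\item H. Federer: Geometric Measure Theory, section 3.2; Springer (1969).
\item J.-H. Eschenburg, J. Differential Geom. 27, 477 (1988).
\item E. Minguzzi: Volume and area theorems for cosmological spacetimes via the Cauchy Busemann function; arXiv:2611.38933 (2026).
\item P. T. Chru\'sciel, E. Delay, G. J. Galloway and R. Howard: Regularity of horizons and the area theorem; Ann. Henri Poincar\'e 2, 109 (2001).
\item P. S. Letelier, Phys. Rev. D 20, 1294 (1979).
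\item H. Bondi, Mon. Not. R. Astron. Soc. 107, 410 (1947).
\item C. A. Egan and C. H. Lineweaver, Astrophys. J. 710, 1825 (2010).
\end{enumerate}

\end{document}
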